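# The equilibrium shapes of islands on (111) surfaces: rounding of the triangular state and the exact effect of a weak three-atom interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Islands on fcc (111) surfaces have edges of alternating length, which can be modeled by a triangular Ising model with pair coupling $J$ and three-spin couplings $\pm K$. Simulated islands look triangular at large $K$, and it has been asked whether this marks a phase transition. We prove that it does not. For $0<k_BT\le 2J/\ln 16$, and for all $K$ from zero to within an exponentially small distance of the stability limit $3J/2$, the step free energy is analytic in orientation, temperature and $K$, and the island has neither corners nor straight edges. The continuous zero-temperature transition at $K=J/2$ becomes a crossover, which we give in closed form with an error bound. We also calculate the shape exactly to first order in $K$ at every temperature below $T_c$. Its asymmetry contains a factor of the spontaneous magnetization and vanishes as $(T_c-T)^{9/8}$.

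## I. Introduction

An fcc (111) surface supports two kinds of close-packed step. Their free energies differ, and scanning tunneling microscopy accordingly shows equilibrated islands with three long and three short sides [1]. Barkema, Newman and Breeman [2] reproduced this equilibrium crystal shape (ECS) with a lattice gas in which up- and down-pointing triangles of adatoms have different energies. In their simulations the short sides seemed to disappear at a three-spin coupling near 0.1 eV. They left open whether a transition to a triangular state occurs, and of what order.

Without the three-spin term the ECS is known exactly from the work of Zia [3]. For unequal steps the available calculations are approximate. Stasevich *et al.* [4] treated the same interaction at leading order in temperature. Akutsu and Akutsu [5] studied the related honeycomb lattice gas in a staggered field, using a random-walk method which is exact in zero field but has no error estimate otherwise.

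There is also a rigorous theory of low-temperature interfaces [6–8]. In particular, analytic shapes of positive curvature are established for weakly self-interacting contours on the square lattice at sufficiently low temperature [7]. That result assumes square symmetry and a large energy for every link of the contour. In the present problem the zero-temperature shape loses three of its sides as $K$ grows, and the energy of one kind of link then falls to zero.

In this paper we adapt the renewal method of Refs. [7,9] so that it needs only one kind of link to be costly. Our constants are explicit and cover all the parameters simulated in Ref. [2]. By a separate method we extend Zia's solution to first order in $K$.

Section II defines the model and its step free energy. Section III proves that the ECS is analytic, and Section IV contains the first-order calculation. Section V gives explicit results, and Section VI our conclusions.

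## II. The model

We take a triangular lattice with unit spacing and horizontal rows, and put $\sigma_i=+1$ on occupied sites and $-1$ on empty ones. The Hamiltonian simulated in Ref. [2] is

$$
H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-K\sum_{\triangle}\sigma_i\sigma_j\sigma_k+K\sum_{\triangledown}\sigma_i\sigma_j\sigma_k ,\qquad J>0. \tag{1}
$$

It is invariant under rotation by $120^\circ$. It is also invariant under spin reversal combined with either a rotation by $180^\circ$ or a reflection in a row. Changing the sign of $K$ turns the island by $180^\circ$, so we take $K\ge0$.

Subtracting $(\sigma_i+\sigma_j+\sigma_k)/3$ from every triple product leaves $H$ unchanged. The modified product is zero if the three spins agree and $\pm4/3$ otherwise. In each triangle of the second kind we draw a *link* between the midpoints of the two broken bonds, with the occupied side on its right. A link is then a vector $u_j/2$, where $u_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$ and $j=0,\pm1,\pm2,3$. Its Boltzmann weight $w_j$ is

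$$
a=e^{-\beta(2J-4K/3)}\quad(j\text{ odd, type }A),\qquad b=e^{-\beta(2J+4K/3)}\quad(j\text{ even, type }B). \tag{2}
$$

For $K>3J/2$ a large triangular island has negative energy, and the uniform states are no longer ground states.

Links join into *walls*, which are self-avoiding paths on the honeycomb lattice whose vertices are the triangles. Between triangles a wall has one of the *headings* $\pm30^\circ$ (forward), $\pm90^\circ$ (vertical) or $\pm150^\circ$ (backward). Link $j$ takes either of the headings $60^\circ j\pm30^\circ$ to the other, so each heading can be followed by exactly one $A$ link and one $B$ link. We write $|\gamma|$ for the number of links in a wall $\gamma$, and $w(\gamma)$ for the product of their weights.

Except in the first-order calculation, we assume

$$
a+15b\le1 . \tag{3}
$$

We will use the constants

$$
m=1-a,\quad \delta=\frac{b^2}a,\quad s=1+\frac m3,\quad \bar a=\Big(1+\frac m5\Big)a,\quad \bar b=\Big(1+\frac m5\Big)b,\quad \eta=\frac{30\,\bar a^3\bar b^3}{m^2}.
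$$

They satisfy

$$
\eta\le\frac m{100},\qquad \eta\le\frac{2.4\,a^2b^2}m,\qquad \delta\le\frac{m^2}{14},\qquad s\,e^{6\eta}<\Big(1+\frac m5\Big)^2 . \tag{4}
$$

The first two inequalities follow from $b\le m/15$ and $a(1+m/5)^5\le1$. For the third, use $b\le m/15$ if $a\ge1/16$ and $b\le a$ otherwise. The last follows from $e^{6\eta}<1+m/15$.

A long wall interacts with the small closed walls, or loops, on either side of it. These are rare even when $a$ is close to 1: *with link weights $\bar a$ and $\bar b$, the oriented loops through a given triangle have total weight at most $\eta$.*

To see this, choose one of the three edges by which the loop enters the triangle, and write the loop as a word $A^{r_0}BA^{r_1}\cdots BA^{r_n}$. The heading turns through a full circle, so each of the six link directions occurs an odd number of times. Hence $n\ge3$, at least three of the $r_i$ are odd, and the total length is even. This leaves at most $2^n$ choices for the parities of the $r_i$.

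The parities fix the directions of all the links. The first two runs of $A$ links are not parallel, so closure determines $r_0$ and $r_1$ from the other $r_i$. Summing over those others gives at most

$$
3\sum_{n\ge3}\frac{2^n\bar a^3\bar b^n}{(1-\bar a^2)^{n-1}}=\frac{24\,\bar a^3\bar b^3}{(1-\bar a^2)(1-\bar a^2-2\bar b)}\le\eta , \tag{5}
$$

since $1-\bar a^2\ge m$ and $2\bar b\le0.16m$.

We now sum out the loops by the Pirogov–Sinai method [10]. Let $Z^\pm(D)$ be the partition function of a set $D$ of triangles without holes, with spin $\pm$ outside all its loops. Let $w^\pm(\gamma)$ be the weight of the loop $\gamma$ when its exterior has spin $\pm$. Repeated summation over outermost loops makes $Z^\pm$ the partition function of a gas of disjoint loops with activities

$$
\zeta^\pm(\gamma)=w^\pm(\gamma)\,Z^\mp(\operatorname{Int}\gamma)/Z^\pm(\operatorname{Int}\gamma).
$$

We use the Kotecký–Preiss theorem [10] in the following form. Suppose $|\zeta|\le\bar\zeta$, where $\sum_{\gamma\ni v}\bar\zeta(\gamma)s^{|\gamma|/2}e^{\eta|\gamma|}\le\eta$ for every triangle $v$. Then $\ln Z(D)=\sum_{C\subset D}\Phi(C)$. Here the *clusters* $C$ are connected unions of loops, and $\Phi(C)$ is a power series in the activities of the loops in $C$. The sum $\phi(C)$ of the absolute values of its terms, evaluated at $\bar\zeta$, obeys

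$$
\sum_{C\ni v}\phi(C)\,s^{|C|/2}\le\eta , \tag{6}
$$

where $|C|$ counts triangles.

Define $\vartheta>1$ by $\vartheta e^{3\eta}\sqrt s=1+m/5$, and put $\bar\zeta=(\vartheta e^{2\eta})^{|\gamma|}(w^++w^-)$. This satisfies the summability condition by Eq. (5). We claim that $|\zeta^\pm|\le\bar\zeta$, even if the link weights in $\zeta^\pm$ are replaced by complex numbers of modulus at most $\vartheta a$ and $\vartheta b$.

Suppose this holds for loops enclosing fewer than $n$ sites, and temporarily set all other activities to zero. Share each $\Phi^\pm(C)$ equally among the sites at the corners of the triangles of $C$. By the $180^\circ$ symmetry, the total $f_0$ received by a site is the same for both signs. For a loop enclosing $n$ sites,

$$
\ln Z^\pm(\operatorname{Int}\gamma)=nf_0-\sum_{C\cap\gamma\ne\emptyset}\rho_C\,\Phi^\pm(C), \tag{7}
$$

where $\rho_C$ is the fraction of the corners of $C$ lying inside $\gamma$. The two logarithms differ by at most $2\eta|\gamma|$, which completes the induction.

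In the empty phase, the probability that $\gamma$ is an outermost loop is $\zeta^-(\gamma)$ times a ratio of loop-gas partition functions. The numerator omits the loops that meet or surround $\gamma$. By Eq. (6), clusters which surround $\gamma$ without meeting it contribute a factor tending to 1 for large islands. What remains is

$$
W(\gamma)=w(\gamma)\exp\sum_{C\cap\gamma\ne\emptyset}\Psi(C,\gamma),\qquad \Psi=-\rho_C\Phi^+(C)-(1-\rho_C)\Phi^-(C). \tag{8}
$$

In particular $|\ln(W/w)|\le\eta|\gamma|$.

Since $C$ is connected, the oriented links within it determine which of its corners are on the occupied side. Equation (8) therefore applies to open walls too. If those links admit no consistent assignment of sides, as can happen around an endpoint, we set $\rho_C=1/2$. As in Refs. [6,7], the free energy per unit length of a step running in direction $n$ is defined by

$$
\beta\tau(n)=-\lim_{\ell\to\infty}\frac1\ell\ln\sum_{|x(\gamma)-\ell n|\le\ell^{2/3}}W(\gamma), \tag{9}
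$$

where $x(\gamma)$ is the end-to-end vector and walls are counted up to translation. The ECS is the Wulff shape $\{y:y\cdot n\le\tau(n)\text{ for all }n\}$, turned through a right angle.

## III. The renewal method

We now prove our first result. *Wherever Eq. (3) holds, the limit (9) exists and is positive. It is jointly analytic in $T$, $K$ and the angle $\theta$ of $n$, and the stiffness $\tau+\partial_\theta^2\tau$ is finite and strictly positive.* The stiffness is the radius of curvature of the ECS, so this excludes straight edges and corners as well as singularities in $K$.

Let

$$
\chi(p)=\sum_\gamma W(\gamma)e^{p\cdot x(\gamma)},\qquad \mathcal D=\{p:\chi(p)<\infty\}.
$$

The set $\mathcal D$ is convex. It contains a neighborhood of the origin because $e^\eta(a+b)<1$, and the straight walls show that it is bounded. By rotational symmetry it suffices to study its boundary in the sector $|\arg p|\le60^\circ$.

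We first need a convergence test for paths without self-avoidance. Give link $j$ a positive weight $y_j$. Include a factor $\lambda^{-1}$ for each forward heading between links, and $\lambda^2$ for each backward one. The sum over paths is a geometric series in $\Delta^{-1}Q$, where $Q$ is the symmetric $6\times6$ matrix of link weights between headings. The matrix $\Delta$ is diagonal, with entries $\lambda,1,\lambda^{-2}$ for forward, vertical and backward headings.

The series converges if $\Delta-Q$ is positive definite. Eliminating the vertical headings leaves diagonal blocks $\lambda-F$ and $\lambda^{-2}-\tilde F$, and an off-diagonal block $-E$, with

$$
F=\begin{pmatrix}y_1^2&y_0\\y_0&y_{-1}^2\end{pmatrix},\quad \tilde F=\begin{pmatrix}y_2^2&y_3\\y_3&y_{-2}^2\end{pmatrix},\quad E=\begin{pmatrix}y_1y_2&0\\0&y_{-1}y_{-2}\end{pmatrix}.
$$

It is therefore sufficient that

$$
(\lambda-\|F\|)(\lambda^{-2}-\|\tilde F\|)>\|E\|^2, \tag{10}
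$$

with both factors on the left positive.

Next we make the interaction in Eq. (8) positive, using a device described in Ref. [7]. Let $c_0=\sum_{C\ni v}\phi(C)$, which does not depend on $v$, and let

$$
\psi(C,\gamma)=\exp\big[\Psi(C,\gamma)+\phi(C)|C\cap\gamma|\big]-1\ge0 .
$$

Then $W=we^{-c_0|\gamma|}\prod_C(1+\psi)$. Expanding the product writes $\chi$ as a positive sum over *decorated walls*, each consisting of a wall and a set of clusters meeting it. A cluster has weight $\psi$, and a link has weight $t_j=e^{-c_0}w_je^{p\cdot u_j/2}$.

Group the triangles into columns according to the horizontal coordinate of their centers, and separate neighboring columns by vertical lines. A line is a *break* if the wall crosses it exactly once, in the forward direction, and no decoration straddles it. Only crossings between consecutive links are counted. Let $I(p)$ be the total weight of decorated walls without breaks.

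Weights factorize at breaks, because $\psi(C,\gamma)$ depends only on the links in $C$. A piece between successive breaks lies in its own slab, together with its decorations, and it begins and ends with a forward heading. Such pieces can be joined freely when their headings match. Their total weights form a $2\times2$ matrix $R(p)$, and

$$
\sum_{n\ge1}\mathbf 1^{\mathsf T}R^n\mathbf 1\le\chi\le I+I^2\sum_{n\ge0}\mathbf 1^{\mathsf T}R^n\mathbf 1 . \tag{11}
$$

The central estimate is that *$I$ is finite in a neighborhood of every boundary point of $\mathcal D$ in the sector.*

To see this, consider a decorated wall without breaks, having $n_f$ forward and $n_b$ backward crossings, whose decorations straddle $n_d$ lines. If $n_f>n_b$, there are $n_f-n_b$ lines between its first and last triangles. Each of them must be crossed backward or straddled. In every case, therefore,

$$
s^{\,2n_b-n_f+n_d}\ge1 .
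$$

A cluster contains at least two triangles in each column it meets, so $n_d\le\sum|C|/2$. On inserting the factor above, the sum over decorations is at most

$$
\prod_C\big(1+s^{|C|/2}\psi\big)\le\exp\sum_C2s^{|C|/2}\phi(C)|C\cap\gamma|\le e^{2\eta|\gamma|}, \tag{12}
$$

by Bernoulli's inequality and Eq. (6). It remains to check Eq. (10) with $\lambda=s$ and $y_j=e^{2\eta}t_j$.

The pieces occupying a single column contribute to $R$ the matrix $F$ evaluated at $y_j=t_j$. By Eq. (11) its norm is at most 1 on the closure of $\mathcal D$, and hence $t_{\pm1}\le1$. In the sector we have $p\cdot u_3\le0$ and $p\cdot u_{\pm2}\le\frac12p\cdot u_{\pm1}$. These give $t_3\le a$ and $t_{\pm2}^2\le\delta\,t_{\pm1}\le\delta$. Using Eq. (4), we find for $y_j=e^{2\eta}t_j$ that

$$
\begin{aligned}
\|F\|&\le e^{4\eta}\le1+0.041m,\\
\|\tilde F\|&\le e^{2\eta}a+e^{4\eta}\delta\le1-0.979m+0.075m^2,\\
\|E\|^2&\le e^{8\eta}\delta\le0.078m^2 .
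\end{aligned}
$$

Since $s^{-2}\ge1-2m/3+2m^2/9$, the left side of Eq. (10) is at least $(0.29m)(0.31m)>0.089m^2$. This proves the estimate.

The inequality is strict, so it survives small changes of $p$, $a$ and $b$. We keep $\phi$ and $c_0$ fixed under such changes. Equation (12) then holds for $|\psi|$ even when the changes are complex. Thus $R$ is a uniformly convergent sum of analytic functions of $(p,a,b)$.

For real parameters the entries of $R$ are positive, so its largest eigenvalue $r$ is simple and analytic, with a positive eigenvector $h$. By Eq. (11), $\mathcal D$ is locally the set $r<1$. Every piece advances to the right, so $\partial r/\partial p_x>0$, and the boundary $r=1$ is an analytic curve.

To find its curvature, give a piece with displacement $x$, initial heading $i$ and final heading $i'$ the probability

$$
P=(\text{weight of the piece})\times h_{i'}/(r\,h_i).
$$

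This defines a Markov chain. Differentiate $\sum P=1$ once and twice with respect to $p$, and average over the stationary distribution of headings. We obtain

$$
\nabla\ln r=\langle x\rangle,\qquad \partial_e^2\ln r=\big\langle(\partial_e\ln P)^2\big\rangle \tag{13}
$$

for any unit vector $e$. Take $e$ tangent to the boundary. The two single-column pieces with $i=i'$ then have $\partial_e\ln P=e\cdot u_1$ and $e\cdot u_{-1}$, which cannot both vanish. Hence the curvature $\partial_e^2\ln r/|\nabla\ln r|$ is positive and finite.

Finally, let $p$ be the boundary point with outward normal $n$. For any $p'\in\mathcal D$, the sum in Eq. (9) is at most $\chi(p')e^{-\ell p'\cdot n+o(\ell)}$. Conversely, run the chain at $p$ for $\lfloor\ell/|\langle x\rangle|\rfloor$ pieces. By Eq. (13) and the central limit theorem, it ends within $\ell^{2/3}$ of $\ell n$ with probability tending to 1. The sum is therefore at least $e^{-\ell p\cdot n-o(\ell)}$.

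Letting $p'\to p$ gives $\beta\tau(n)=p\cdot n$, so the Wulff shape is $k_BT\,\overline{\mathcal D}$. The equations $r=1$ and $\nabla r\parallel n$ are nondegenerate because the curvature is nonzero. The implicit function theorem now gives the joint analyticity of $\tau$ and completes the proof.

## IV. The transfer matrix method

We now drop Eq. (3) and allow any temperature below the Ising critical point, so that $z=e^{-4\beta J}<1/3$. We use the customary transfer matrix description of a step. If advancing by one row multiplies the weight of a step, biased by $e^{p_x\Delta x}$, by $e^{-\omega(p_x)}$, then the boundary of $\mathcal D$ is $\frac{\sqrt3}2p_y=\pm\omega(p_x)$. We calculate $\omega$ in first-order perturbation theory, which means that the derivative with respect to $K$ is taken before the limit of an infinitely long step.

We will show that, *to first order in $K$, the boundary is*

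$$
\sum_{j\ \mathrm{odd}}\big[\cosh(p\cdot u_j)+\varepsilon\sinh(p\cdot u_j)\big]=\frac{1+3z^2}{2z(1-z)},\qquad \varepsilon=\frac83\,\beta K M\,\frac{(1+3z)^{1/2}}{(1-z)^{3/2}} . \tag{14}
$$

Here $M$ is the spontaneous magnetization at $K=0$ [11],

$$
M^8=\frac{(1+z)^3(1-3z)}{(1-z)^3(1+3z)} .
$$

For $K=0$, Eq. (14) is Zia's result.

The method is to replace each triple product by a single spin. Define $L>0$ by $\tanh^2L=(1-z)/(1+3z)$. By the star-triangle relation, the three bonds of a triangle are equivalent to a central spin coupled to its corners with strength $L$. The conditional mean of that spin is

$$
\tanh\big[L(\sigma_1+\sigma_2+\sigma_3)\big]=\alpha(\sigma_1+\sigma_2+\sigma_3)-\kappa\,\sigma_1\sigma_2\sigma_3, \tag{15}
$$

where $\kappa=\frac14(3\tanh L-\tanh3L)=\frac12(1-z)\tanh L$. We will not need the constant $\alpha$.

Label the spins of a row by their horizontal positions, with primes for the upper row. Let $V$ be the diagonal matrix $\exp(\beta J\sum\sigma_j\sigma_{j+1})$, and define

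$$
Y_g(\sigma,\sigma')=e^{g\sum_j\sigma_j(\sigma'_{j-1/2}+\sigma'_{j+1/2})},\qquad N(\sigma,\sigma')=e^{L\sum_j\sigma_j\sigma'_j},
$$

$$
\mathcal T=V^{1/2}Y_{\beta J}V^{1/2},\qquad U=V^{1/2}NV^{1/2},\qquad \tilde U=V^{-1/2}Y_LV^{-1/2}.
$$

Then $\mathcal T$ is the transfer matrix at $K=0$, and $U$ is that of a square lattice. The star-triangle relation gives $VY_{\beta J}\propto Y_LN$ on the up-triangles and $Y_{\beta J}V\propto NY_L$ on the down-triangles. After normalizing by the largest eigenvalues,

$$
\mathcal T=\tilde UU=U\tilde U .
$$

This relation between the lattices is the one exploited by Baxter and Enting [12]. The intermediate row consists of the central spins of the up-triangles in the first product, and of the down-triangles in the second.

To avoid contributions from distant side walls, we multiply $K$ by a smooth even cutoff in the horizontal position of the triangle's center, and let its scale tend to infinity. Let $\Sigma$ be the sum of the spins in a row, with the same cutoff. Equation (15) gives

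$$
\kappa\,\frac{\partial\mathcal T}{\partial(\beta K)}=U\Sigma\tilde U-\tilde U\Sigma U+\alpha(\Sigma\mathcal T-\mathcal T\Sigma). \tag{16}
$$

We now use the standard free-fermion solution [3,13]. Let $|\Omega\rangle$ be the common leading eigenvector in the occupied phase. Form $|x\rangle$ from it by reversing all spins to the left of $x$ and multiplying by $\sigma_x$. This operation is a Jordan–Wigner fermion, and the $|x\rangle$ are an orthonormal basis of the one-step states.

On these states $\mathcal T$, $U$ and $\tilde U$ are convolutions with exponentially decaying kernels. Their symbols, defined by $\hat O=\sum_y\langle x|O|y\rangle e^{p_x(y-x)}$, are $e^{-\omega}$, $e^{-\nu}$ and $e^{\nu-\omega}$. The known triangular- and square-lattice dispersion relations read

$$
2c\cosh\omega=\Lambda^2-1-c^2,\qquad 2\Lambda\cosh\nu=\Lambda^2+1-c^2, \tag{17}
$$

where $c=2\cosh(p_x/2)$ and $\Lambda=z^{-1/2}\coth L>3$.

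It turns out that we do not need the full matrix elements of a spin. The element $\langle x|\sigma_j|y\rangle$ has modulus at most 1. Up to the sign of $j-x$, it is a pure-phase correlation between $\sigma_j$ and a function of the spins near $[x,y]$ whose size is at most exponential in $|x-y|$. Correlations decay exponentially in a pure phase. Thus, beyond a distance of order $1+|x-y|$ from the interval, the element tends exponentially to $\pm M\delta_{xy}$ as $j\to\pm\infty$.

It follows that $\langle x|\Sigma|y\rangle$ converges as the cutoff is removed, and is uniformly $O(1+|x|+|y|)$. Translating both $x$ and $y$ by $d$ is the same as translating the cutoff by $-d$, and changes the limit by $-2Md\,\delta_{xy}$. Therefore

$$
\langle x|\Sigma|y\rangle=-2Mx\,\delta_{xy}+G(x-y), \tag{18}
$$

where $G$ grows at most linearly.

The unknown function $G$ commutes with our convolutions and cancels from Eq. (16). Indeed, for any two of them, $O_1\Sigma O_2-\Sigma O_1O_2$ is a convolution with symbol $-2M\hat O_1'\hat O_2$, where a prime now denotes $d/dp_x$. The perturbation is thus diagonal in the unperturbed one-step eigenstates, and

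$$
\frac{\partial\omega}{\partial(\beta K)}=\frac{4M}\kappa\Big(\frac{1+\alpha}2\,\omega'-\nu'\Big). \tag{19}
$$

A multiple of $\omega'$ merely translates the curve along $p_x$. We may therefore replace $(1+\alpha)/2$ by $2/3$, which will put the threefold axis at the origin.

Equations (17) imply $\Lambda e^{\pm\nu}=1+ce^{\pm\omega}$, and hence $\Lambda\sinh\nu=c\sinh\omega$. Differentiating them gives

$$
\omega'=-\frac{c'(c+\cosh\omega)}{c\sinh\omega},\qquad \nu'=-\frac{c'}{\sinh\omega},
$$

so that

$$
\frac23\omega'-\nu'=\frac{c'(c-2\cosh\omega)}{3c\sinh\omega}=-\frac{\sum_{j\ \mathrm{odd}}\sinh(p\cdot u_j)}{3c\sinh\omega}. \tag{20}
$$

The factor $c\sinh\omega$ is the derivative of $\sum_{j\ \mathrm{odd}}\cosh(p\cdot u_j)$ with respect to $\omega$. Equations (19) and (20) are therefore equivalent to Eq. (14), with $\varepsilon=4\beta KM/3\kappa$.

## V. Results

We first translate Eq. (3) into physical terms. Since $ab=z$ and $a+15z/a$ is convex in $a$, it holds whenever

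$$
0<k_BT\le\frac{2J}{\ln16},\qquad 0\le K\le\frac32J+\frac34k_BT\ln(1-16z). \tag{21}
$$

For the value $J=0.144$ eV used for Cu in Ref. [2], this allows temperatures up to 1200 K. At the simulated temperatures of 300 K and 600 K, it allows all $K$ to within $10^{-5}$ eV of the stability limit, 0.216 eV. There is no transition, and no triangular state, anywhere in this range.

Under Eq. (3), the free energies of the two close-packed steps are

$$
\begin{aligned}
\tau_A&=4J-\tfrac83K-2k_BT\ln\big(1+e^{-\beta(2J+4K)}\big)+e_A,\\
\tau_B&=4J+\tfrac83K-2k_BT\ln\big(1+e^{-\beta(2J-4K)}\big)+e_B,
\end{aligned}
\qquad |e_{A,B}|\le\frac{12k_BT\,e^{-8\beta J}}{1-a}. \tag{22}
$$

To see this, note that by reflection symmetry $\mathcal D$ meets the $p_x$ axis in the interval from $-\beta\tau_A$ to $\beta\tau_B$. On that axis put $\xi=e^{p_x/2}$ and

$$
f=e^{2\eta}(b+a^2)\xi,\qquad \tilde f=e^{2\eta}(a+b^2)/\xi .
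$$

Walls that never head backward make $\chi$ diverge if $f\ge e^{4\eta}$. Those that never head forward do so if $\tilde f\ge e^{4\eta}$.

For the opposite bounds, apply Eq. (10) with $\lambda=1$ and $y_j=e^\eta w_je^{p\cdot u_j/2}$. Then $\|F\|\le f$, $\|\tilde F\|\le\tilde f$ and $\|E\|^2<1.05a^2b^2$. By Eq. (4) and $b+a^2\le1-14m/15$,

$$
f\tilde f=e^{4\eta}a(b+a^2)(1+\delta)\le ae^{-0.82m}\le a(1-m/2).
$$

Choose $\xi$ so that either $f$ or $\tilde f$ equals $1-\mu$, where $\mu=1.05a^2b^2/m\le m/200$. The other is then at most $a$, so Eq. (10) holds and $\chi$ is finite. Hence $\beta\tau_B$ and $\beta\tau_A$ differ from $-2\ln(b+a^2)$ and $-2\ln(a+b^2)$ by at most

$$
4\eta-2\ln(1-\mu)\le12a^2b^2/m,
$$

which is Eq. (22). For all the simulated parameters the error is below $10^{-9}$ eV.

The zero-temperature limit follows in the same way. The sum $\chi$ converges if every $w_je^{p\cdot u_j/2}$ is below $e^{-\eta}/2$, and diverges if one exceeds $e^\eta$. For $K<3J/2$ the ECS therefore tends to the polygon bounded by six lines at alternating distances $4J\mp8K/3$ from its center. The ratio of its side lengths is

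$$
\frac{\ell_B}{\ell_A}=\max\Big(0,\ \frac{J-2K}{J+2K}\Big).
$$

At $T=0$ there is thus a continuous transition to a triangle at $K=J/2$, or 0.072 eV for Cu. An analogous threshold appears in the honeycomb model of Ref. [5].

At positive temperature the island falls short of each vertex of its circumscribed triangle by the distance $2\tau_A-\tau_B$, which is strictly positive by Section III. Up to the errors in Eq. (22),

$$
2\tau_A-\tau_B=2k_BT\ln\big(1+e^{\beta(2J-4K)}\big)-4k_BT\ln\big(1+e^{-\beta(2J+4K)}\big). \tag{23}
$$

The transition is rounded over a range of $K$ of order $k_BT$. At 600 K and $K=0.1$ eV the shortfall is 1.8 percent of the distance from center to vertex. Scaled to the 1875-atom islands of Ref. [2], this is about 0.6 of a lattice spacing, which is consistent with their triangular appearance.

Turning to weak coupling, we evaluate Eq. (14) along a close-packed direction, where $1+2\cosh(|p|/2)=\Lambda$ at $K=0$. This gives

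$$
\frac{\partial\tau_B}{\partial K}=-\frac{\partial\tau_A}{\partial K}=\frac{8M}{3(1-z)}\left[\sqrt{\frac{1+3z}{1-z}}-3\sqrt z\right]\qquad(K=0). \tag{24}
$$

Our two methods can be checked against each other here. With $z=a^2$, the right side is $\frac83(1-2a)/(1+a)+O(a^7)$. The derivative of the explicit part of $\tau_B$ in Eq. (22) is exactly $\frac83(1-2a)/(1+a)$. The agreement at order $a^6$ requires the factor $M$.

The bracket in Eq. (24) has a double zero at $T_c$, since

$$
\frac{1+3z}{1-z}-9z=\frac{(1-3z)^2}{1-z}.
$$

To first order in $K$, then, $\tau_B-\tau_A\propto K(T_c-T)^{17/8}$. The mean step free energy vanishes linearly, so the relative asymmetry of the island vanishes as $(T_c-T)^{9/8}$.

The calculation also applies to the nearest-neighbor honeycomb model with coupling $L$ in a weak staggered field $h_s$. The perturbation is then $\beta h_s(\tilde U\Sigma U-\Sigma\mathcal T)$, and Eqs. (18) and (20) give the curve (14) with $\varepsilon=-\frac23\beta h_sM$. The random-walk approximation of Ref. [5] has $|\varepsilon|=\tanh(\frac23\beta|h_s|)$. At first order it omits precisely the factor $M$, so it is accurate at low temperature but gives the wrong exponent at $T_c$.

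## VI. Conclusions

We have answered the question posed by Barkema, Newman and Breeman throughout the region (3), which contains all their simulations. The islands become triangles continuously at $K=J/2$ when $T=0$. At positive temperature they remain analytic and strictly convex, and the transition is replaced by the crossover (23). We have also found the exact first-order deformation (14) of the Ising shape at all temperatures below $T_c$.

Two limitations remain. Our proof does not exclude transitions outside the region (3), that is, at higher temperatures or extremely close to $K=3J/2$. Nor have we bounded the higher-order corrections to Eq. (14).
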